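\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\def\CC{\mathbb C}
\def\MX{\mathbb X}
\def\CM{\mathcal M}
\def\CO{\mathcal O}
\def\eps{\varepsilon}
\def\wdht{\widehat}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}

\begin{document}

\title[Separately meromorphic functions]
{A short proof of the extension theorem for separately meromorphic functions
with pluripolar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $N$--fold cross of pseudoconvex domains and locally pluriregular
sets, and let $M\subset X$ be a relatively closed set whose fibers are
pluripolar outside pluripolar sets of parameters. Jarnicki and Pflug proved
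that separately meromorphic functions on $X\setminus M$, whose exceptional sets
satisfy the same fiber condition, extend meromorphically to the envelope of
separate holomorphy $\wdht X\setminus\wdht M$. We deduce this directly from the
holomorphic case, which we apply to a non-continuable holomorphic function on
the domain of meromorphy. No theorem of Rothstein type is needed, and no
envelope of a neighborhood of the cross has to be determined. The stronger
theorem for $N=2$, $M=\varnothing$ is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction. Main results.}

Our notation is essentially that of \cite{JPb}.

$\bullet$ Given domains $D_j\subset\CC^{n_j}$ and non-empty sets
$A_j\subset D_j$, $j=1,\dots,N$, $N\geq2$, the associated {\it cross} is
$$
X=\MX(A_1,\dots,A_N;D_1,\dots,D_N):=
\bigcup_{j=1}^N A_1\times\dots\times A_{j-1}\times D_j\times
A_{j+1}\times\dots\times A_N.
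$$
Put $A'_j:=\prod_{k\neq j}A_k$. Once $j$ is fixed, we write points as $(a,w)$,
where $w\in\CC^{n_j}$ is the $j$-th variable and $a$ collects the others.
The {\it fiber} of a set $T$ over $a$ is $T_a:=\{w:(a,w)\in T\}$.

$\bullet$ For a subset $E$ of an open set $\Omega$, let $h^\ast_{E,\Omega}$ be
the upper regularization of the supremum of all plurisubharmonic functions
$u\leq1$ on $\Omega$ with $u|_E\leq0$. Let $\omega_{E,\Omega}$ be the limit of
$h^\ast_{E\cap\Omega_k,\Omega_k}$ along an exhaustion by open sets
$\Omega_k\Subset\Omega$. The {\it hull} of $X$ is
$$
\wdht X:=\Big\{z\in D_1\times\dots\times D_N:
\sum_{j=1}^N\omega_{A_j,D_j}(z_j)<1\Big\}.
$$

$\bullet$ For $E\subset\CC^p$, the set $E^\ast$ consists of all
$a\in\overline E$ such that $h^\ast_{E\cap U,U}(a)=0$ for every open $U\ni a$.
We call $E$ {\it locally pluriregular} if $\varnothing\neq E\subset E^\ast$.

$\bullet$ For a relatively closed set $M\subset X$ put
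\begin{align*}
\Sigma_j(M)&:=\{a\in A'_j: M_a\text{ is not pluripolar}\},\\
X'(M)&:=\bigcup_{j=1}^N\{(a,w): a\in A'_j\setminus\Sigma_j(M),\ w\in D_j\}.
\end{align*}
We call $M$ {\it admissible} if every $\Sigma_j(M)$ is pluripolar. The symbol
$\Sigma_j$ is used for arbitrary subsets of $X$ as well.

$\bullet$ The space $\CO_s(X\setminus M)$ of {\it separately holomorphic}
functions consists of all $f:X\setminus M\to\CC$ with
$f(a,\cdot)\in\CO(D_j\setminus M_a)$ for all $j$ and all $a\in A'_j$.

\medskip

From now on all $D_j$ are pseudoconvex and all $A_j$ are locally pluriregular.
The set $\wdht M$ that occurs in the meromorphic theorem is defined by the
following earlier result on holomorphic functions.

\begin{Theorem}[\cite{JPa}, Main Theorem]\label{hol}
To every admissible $M\subset X$ there corresponds a relatively closed
pluripolar set $\wdht M\subset\wdht X$ with the following properties:

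$\bullet$ $\wdht M\cap X'(M)\subset M$,

$\bullet$ each $h\in\CO_s(X\setminus M)$ agrees on $X'(M)\setminus M$ with a
unique $\wdht h\in\CO(\wdht X\setminus\wdht M)$,

$\bullet$ there is no point of $\wdht M$ across which all the functions
$\wdht h$ extend holomorphically.

Thus $\wdht X\setminus\wdht M$ is the envelope of separate holomorphy of
$X\setminus M$.
\end{Theorem}

For $M=\varnothing$ one has $\wdht M=\varnothing$; this is the classical cross
theorem (see \cite{AZ} and \cite{JPa}, Th.~3).\footnote{In \cite{JPa} the set
$M$ is closed in a neighborhood of $X$. The above form follows on passing to
the closure of $M$.}

\begin{Definition}
Let $M\subset X$ and $S\subset X\setminus M$ be relatively closed. A function
$f:X\setminus(M\cup S)\to\CC$ is {\it separately meromorphic on $X\setminus M$}
if it is separately holomorphic and, whenever $a\in A'_j$ and
$(M\cup S)_a\neq D_j$, the function $f(a,\cdot)$ is the restriction of some
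$f_a\in\CM(D_j\setminus M_a)$.
\end{Definition}

For $M=\varnothing$ such functions were studied, among others, by Rothstein
\cite{Rot}, Kazaryan \cite{Kaz}, and Shiffman \cite{Shi}. Our aim is a short
proof of the main theorem of Jarnicki and Pflug.

\begin{Theorem}[\cite{JPb}, Th.~1.3]\label{main}
Let $M\subset X$ be admissible, and let $S\subset X\setminus M$ be a relatively
closed set for which

{\rm (*)} $\Sigma_j(S)$ is pluripolar, $j=1,\dots,N$.

\noindent Put $Q:=M\cup S$. If $f:X\setminus Q\to\CC$ is separately meromorphic
on $X\setminus M$, then there is a unique
$\wdht f\in\CM(\wdht X\setminus\wdht M)$ such that:

$\bullet$ $\wdht f$ is holomorphic on $\wdht X\setminus\wdht Q$,

$\bullet$ $\wdht f=f$ on $X'(Q)\setminus Q$.

Hence $\wdht X\setminus\wdht M$ is also the envelope of $X\setminus M$ for the
separately meromorphic functions with property {\rm (*)}.
\end{Theorem}

We also show that the second theorem of \cite{JPb}, in which the fibers of $S$
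need not be pluripolar, follows from the first.\footnote{Conditions (i) and (ii)
below are (1.4.1) and (1.4.2) of \cite{JPb}. Condition (iii) follows at once
from the exhaustion conditions (1.4.3)--(1.4.5) imposed there.}

\begin{Theorem}[cf.~\cite{JPb}, Th.~1.4]\label{two}
Let $X=\MX(A,B;D,G)$, and let $S\subset X$ be a relatively closed set with
fibers $S_a\subset G$, $a\in A$, and $S^b\subset D$, $b\in B$. Suppose that:

{\rm (i)} all $S_a$ and $S^b$ have empty interior,

{\rm (ii)} $(A\times B)\setminus S$ is dense in $A\times B$,

{\rm (iii)} $B\not\subset S_a$ and $A\not\subset S^b$ for all $a\in A$,
$b\in B$.

If $f:X\setminus S\to\CC$ is separately meromorphic on $X$, then there is an
$\wdht f\in\CM(\wdht X)$ which is holomorphic near $X\setminus S$ and equals
$f$ on $X\setminus S$.
\end{Theorem}

The proof of Theorem \ref{main} in \cite{JPb} starts by applying Theorem
\ref{hol} to $Q$, and it uses the classical equality of envelopes of holomorphy
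and meromorphy (Theorem \ref{LO} below). We keep these two ingredients. That
proof needs three more:

$\bullet$ Rothstein's theorem, generalized in five steps to locally pluriregular
sets of parameters and arbitrary fibers (\cite{JPb}, \S\,4),

$\bullet$ an extension theorem for generalized crosses (\cite{JPa}, Lemma 9),

$\bullet$ Chirka's theorem on the envelope of the complement of a pluripolar
set \cite{Chi}.

\noindent We invoke none of the three.\footnote{As in \cite{JPb}, Theorem
\ref{hol} is taken as known, and only its statement is used. Its published proof
relies on \cite{Chi}; we make no claim to simplify that proof.}
We take instead a holomorphic function $g$ whose domain of existence is the
domain of meromorphy of $f$, and we set $g=0$ at the points of $X\setminus M$
where it is undefined. The result turns out to be separately holomorphic on
$X\setminus M$, and Theorem \ref{hol} finishes the proof. We do not know of an
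earlier use of this argument.\footnote{The subject is treated again in
\cite{JP11}, Ch.~11. As far as we recall, that account follows the route of
\cite{JPb}; we have not rechecked its text.}

The other devices are known. Lemma \ref{Har} is a standard form of the Hartogs
lemma. Passing to $1/f$ at a pole and sorting fibers into countably many classes
are classical. Continuation along all fibers outside a pluripolar set appears in
\cite{Iva}, \S\,2.5, and in \cite{JP06}. In Lemma 3.3 of the latter paper a
pluripolar set of fibers is discarded to make a singular set closed, as we do in
\S\,4. Steps 1 and 3 of \S\,4 adapt arguments from \cite{JPb}, \S\,6.

\section{Auxiliary results.}

A ball is called {\it rational} if its center and radius are rational.

\begin{Remark}\label{facts}
We use the following standard facts (see \cite{Kli}, \cite{JP00}, and
\cite{JPa}, \S\S\,1--2).

(a) Countable unions of pluripolar sets are pluripolar. The complement of a
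relatively closed pluripolar set in a domain is connected and dense. A set with
non-pluripolar fibers over a non-pluripolar set is non-pluripolar. Holomorphic
functions on a domain that agree on a non-pluripolar set are equal.

(b) For every $E\subset\CC^p$ the set $E\setminus E^\ast$ is pluripolar
(\cite{BT}).

(c) Removing a pluripolar set from $E$ changes neither $E^\ast$ nor
$\omega_{E,\Omega}$. The set $E$ is non-pluripolar in each neighborhood of a
point of $E^\ast$. Products of locally pluriregular sets are locally
pluriregular.

(d) $\wdht X$ is a domain of holomorphy containing $X$.

(e) A meromorphic function $\varphi$ is holomorphic exactly outside a nowhere
dense analytic set $P(\varphi)$. Its indeterminacy set $I(\varphi)$ is analytic
of codimension at least two. Near each point outside $I(\varphi)$, either
$\varphi$ or $1/\varphi$ is holomorphic.
\end{Remark}

The next statement is the classical consequence of the theorems of E.~E.~Levi
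and Oka.

\begin{Theorem}[\cite{JP00}, Th.~3.6.6]\label{LO}
Meromorphic functions on a domain $\Omega\subset\CC^n$ extend meromorphically to
its envelope of holomorphy. In particular, if the germs at $x\in\Omega$ of all
functions in $\CO(\Omega)$ extend holomorphically to a polydisc $\Delta$
centered at $x$, then the germs at $x$ of all functions in $\CM(\Omega)$ extend
meromorphically to $\Delta$.
\end{Theorem}

\begin{Lemma}\label{Har}
Let $E\subset\CC^p$, let $V\subset\CC^q$ be a ball, and let $H$ be holomorphic
near a point $(a,b)\in E^\ast\times V$. Suppose that for all $\alpha\in E$ near
$a$ the germ of $H(\alpha,\cdot)$ at $b$ extends holomorphically to $V$. Then
the germ of $H$ at $(a,b)$ extends holomorphically to a domain containing
$\{a\}\times V$.
\end{Lemma}

\begin{proof}
By Remark \ref{facts}(b,c) we may replace $E$ by $E\cap E^\ast$, which is
locally pluriregular. For small balls $U\ni a$ and $V_0\ni b$, the function $H$
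and the extensions of its slices define a separately holomorphic function on
$Y:=\MX(E\cap U,V_0;U,V)$. It extends to $\wdht Y$ by the classical cross
theorem. Since $\omega_{E\cap U,U}(a)=0$ and $\omega_{V_0,V}<1$, we have
$\{a\}\times V\subset\wdht Y$.
\end{proof}

\section{Proof of Theorem 1.3.}

The set $Q$ is admissible, because $\Sigma_j(Q)=\Sigma_j(M)\cup\Sigma_j(S)$.
Theorem \ref{hol} gives a unique $F\in\CO(\wdht X\setminus\wdht Q)$ with $F=f$
on $X'(Q)\setminus Q$. The latter set is non-pluripolar by Remark
\ref{facts}(a,c).

Let $W$ be the set of all points of $\wdht X$ across which $F$ extends
meromorphically. It is open and contains the dense domain
$\wdht X\setminus\wdht Q$. So $W$ is a domain and $F\in\CM(W)$. Since $\wdht Q$
disconnects no domain, we have:
\begin{equation}\label{mer}
\parbox{0.82\textwidth}{if the germ of $F$ at a point $x\in W$ extends
meromorphically to a domain $\Omega$ with $x\in\Omega\subset\wdht X$, then
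$\Omega\subset W$.}
\end{equation}
We have to show that $\wdht X\setminus\wdht M\subset W$.

\Step{1}{$W$ is a domain of holomorphy.}

Suppose that the germs at $x\in W$ of all functions in $\CO(W)$ extend to a
polydisc $\Delta$ centered at $x$. Then $\Delta\subset\wdht X$ by Remark
\ref{facts}(d), and $\Delta\subset W$ by Theorem \ref{LO} and \eqref{mer}. This
proves the claim. Fix a function $g\in\CO(W)$ whose domain of existence is $W$.
Thus:
\begin{equation}\label{ex}
\parbox{0.82\textwidth}{if the germ of $g$ at a point $x\in W$ extends
holomorphically to a domain $\Omega\ni x$, then $\Omega\subset W$.}
\end{equation}

In the next two steps $j\in\{1,\dots,N\}$ is fixed.

\Step{2}{There is a pluripolar set $Z$ such that
$D_j\setminus M_a\subset W_a$ for all $a\in A'_j\setminus Z$.}

For a rational ball $V\subset D_j$ and an exponent $\eps=\pm1$ put
$$
E_{V,\eps}:=\{a\in A'_j\setminus\Sigma_j(Q):\ V\cap M_a=\varnothing,\
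(f_a)^\eps\in\CO(V)\}.
$$
By Remark \ref{facts}(a,b), the set
$$
Z:=\Sigma_j(Q)\cup\bigcup_{V,\eps}\big(E_{V,\eps}\setminus E_{V,\eps}^\ast\big)
$$
is pluripolar. Let $a\in A'_j\setminus Z$ and
$w\in D_j\setminus(M_a\cup I(f_a))$. By Remark \ref{facts}(e) there are $V\ni w$
and $\eps$ with $a\in E_{V,\eps}$, and hence $a\in E_{V,\eps}^\ast$. Choose
$b\in V\setminus Q_a$. Then $F$ is holomorphic near $(a,b)$. As $Q$ is closed in
$X$, we have $F(\alpha,\cdot)=f_\alpha$ near $b$ for all $\alpha\in E_{V,\eps}$
near $a$. In particular, $F(a,b)\neq0$ if $\eps=-1$. So Lemma \ref{Har} applies
to $F^\eps$ and extends its germ holomorphically to a domain containing
$\{a\}\times V$. We may shrink this domain to lie in $\wdht X$, and \eqref{mer}
gives $w\in W_a$.

Thus $W_a$ contains $D_j\setminus M_a$ except possibly for points of $I(f_a)$.
But $W_a$ is pseudoconvex by Step 1, and holomorphic functions extend across
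analytic sets of codimension at least two. Hence $W_a$ contains these points
too.

\Step{3}{For every $a\in A'_j$, a ball $V\Subset D_j\setminus M_a$ that meets
$W_a$ lies in $W_a$.}

Let $b\in V\cap W_a$ and $E:=A'_j\setminus Z$. Then $a\in E^\ast$ by Remark
\ref{facts}(c). As $M$ is closed in $X$, we have $V\cap M_\alpha=\varnothing$
for all $\alpha\in E$ near $a$. For these $\alpha$ the function
$g(\alpha,\cdot)$ is holomorphic on $V$, by Step 2. Lemma \ref{Har} extends the
germ of $g$ at $(a,b)$ to a domain containing $\{a\}\times V$, and \eqref{ex}
gives $V\subset W_a$.

\Step{4}{$\wdht X\setminus\wdht M\subset W$.}

Define $h:X\setminus M\to\CC$ by\footnote{The second case does occur. Following
\cite{JPa}, Example 2(a), let $\mathbb D$ be the unit disc,
$X=\MX(\mathbb D,\mathbb D;\CC,\CC)$, and $M=\{0\}\times\overline{\mathbb D}$.
Put $f(z,w)=e^{1/z}$ for $z\neq0$ and $f(0,w)=0$. Then $W=\{z\neq0\}$ does not
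contain $X\setminus M$.}
$$
h(x):=\begin{cases} g(x),& x\in W,\\ 0,& x\notin W.\end{cases}
$$
Let $a\in A'_j$, with $j$ arbitrary. By Step 3, on each ball
$V\Subset D_j\setminus M_a$ the function $h(a,\cdot)$ is either $g(a,\cdot)$ or
identically zero. So $h\in\CO_s(X\setminus M)$, and Theorem \ref{hol} gives
$\wdht h\in\CO(\wdht X\setminus\wdht M)$. The non-pluripolar set
$X'(Q)\setminus Q$ lies both in $W$ and in $X'(M)\setminus M$, so $\wdht h=g$ on
it. Therefore $\wdht h=g$ on the domain $W\setminus\wdht M$. Now apply
\eqref{ex} with $\Omega=\wdht X\setminus\wdht M$.

\medskip

Hence $\wdht f:=F|_{\wdht X\setminus\wdht M}$ is the required
function.\footnote{Here $\wdht M\subset\wdht Q$. Indeed, Theorem \ref{hol},
applied to $M$ and to $Q$, gives two extensions of any
$u\in\CO_s(X\setminus M)$. They agree on $X'(Q)\setminus Q$, hence off
$\wdht M\cup\wdht Q$. So every $\wdht u$ extends across
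$\wdht M\setminus\wdht Q$, and this set must be empty.}
It is unique because $F$ is.

For the assertion on envelopes, note that every $u\in\CO_s(X\setminus M)$
satisfies (*) with $S=\varnothing$, and so does $e^u$. If the germs of
$\wdht u$ and $e^{\wdht u}$ at a point both continue meromorphically to a
polydisc, then the first continuation has no poles, since at a pole its
exponential would have an essential singularity. A common meromorphic
continuation of all the $\wdht u$ beyond $\wdht X\setminus\wdht M$ would thus be
holomorphic, which Theorem \ref{hol} excludes. \qed

\section{Proof of Theorem 1.4.}

We shall discard a pluripolar set of fibers and then shrink $S$ so that Theorem
\ref{main} applies.

Let $f_a\in\CM(G)$, $a\in A$, and $f^b\in\CM(D)$, $b\in B$, be the extended
slices of $f$. Call a holomorphic function $H$ on a product of domains
$U\times V\subset D\times G$ {\it vertical} if $A\cap U\neq\varnothing$ and
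$H(\alpha,\cdot)=f_\alpha$ on $V$ for all $\alpha\in A\cap U$. A germ at a point
of $A\times G$ is vertical if it has a vertical representative. {\it Horizontal}
functions and germs are defined symmetrically. By the identity principle in the
second variable, a vertical germ stays vertical under holomorphic continuation
along $\{a\}\times G$.

For a ball $V\subset G$ put $E_V:=\{\alpha\in A: f_\alpha\in\CO(V)\}$. Lemma
\ref{Har} gives:
\begin{equation}\label{vert}
\parbox{0.82\textwidth}{if $a\in A\cap E_V^\ast$, then a vertical germ at a
point of $\{a\}\times V$ extends holomorphically to a domain containing
$\{a\}\times V$.}
\end{equation}
Let $A_0$ be obtained from $A$ by removing the sets $E_V\setminus E_V^\ast$ for
all rational balls $V\subset G$. Define $B_0\subset B$ symmetrically, and put
$X_0:=\MX(A_0,B_0;D,G)$. By Remark \ref{facts}(a--c), the sets $A_0$, $B_0$ are
locally pluriregular and $\wdht X_0=\wdht X$.

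\Step{1}{At each $(a,b)\in(A\times B)\setminus S$ there is a germ that is both
vertical and horizontal.}

Take small balls $U\ni a$, $V\ni b$ with $(U\times V)\cap S=\varnothing$, and
apply the classical cross theorem to $f$ on $\MX(A\cap U,B\cap V;U,V)$.

\Step{2}{If $a\in A_0$ and $w\in G\setminus P(f_a)$, then there is a vertical
germ at $(a,w)$. The symmetric statement holds for horizontal germs.}

By (iii) and Step 1 this is true for one point of the domain
$G\setminus P(f_a)$. Join that point to $w$ by a chain of rational balls
$V\subset G\setminus P(f_a)$. For each of them $a\in E_V$, hence
$a\in E_V^\ast$, and \eqref{vert} applies.

\Step{3}{A vertical or horizontal function on $U\times V$ equals $f$ on
$(U\times V)\cap(X_0\setminus S)$.}

By symmetry, let $H$ be vertical. It is enough to show that
$H(\cdot,\beta)=f^\beta$ for $\beta\in B_0\cap V$. Choose
$\alpha\in(A\cap U)\setminus P(f^\beta)$ and, by Step 2, a horizontal germ $K$
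at $(\alpha,\beta)$. Near this point both $H$ and $K$ equal $f$ on
$(A\times B)\setminus S$. This set is relatively open in $A\times B$ and dense
there by (ii), so it is non-pluripolar in every neighborhood of
$(\alpha,\beta)$. Thus $H=K$ near $(\alpha,\beta)$. Hence
$H(\cdot,\beta)=f^\beta$ near $\alpha$, and therefore on $U$.

\Step{4}{There is an $\wdht f\in\CM(\wdht X)$ that is holomorphic near
$X_0\setminus S$ and equals $f$ on that set.}

Let $R$ be the set of all $x\in X_0$ near which $f|_{X_0\setminus S}$ is the
restriction of a holomorphic function defined in a neighborhood of $x$. It is
relatively open in $X_0$. By (i), $f|_{R\setminus S}$ extends by continuity to a
function $f_0$ on $R$, whose slices are holomorphic and agree with $f_a$ and
$f^b$. By Steps 2 and 3, the fibers of $S_0:=X_0\setminus R$ lie in the
pluripolar sets $P(f_a)$ and $P(f^b)$. In particular, $S_0\subset S$. Now apply
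Theorem \ref{main} to $X_0$, $S_0$, and $f_0$, with $M=\varnothing$.

\Step{5}{$\wdht f$ is holomorphic near $X\setminus S$ and equals $f$ on that
set.}

By symmetry, consider a point $(a,w)\in(A\times G)\setminus S$. Choose
$b\in B\setminus S_a$. Near $(a,b)$ the germ from Step 1 agrees with $\wdht f$
on $A_0\times B_0$, which is non-pluripolar there. So it is the germ of
$\wdht f$. Consequently $\Gamma:=G\setminus P(\wdht f)_a$ is a dense subdomain
of $G$, and the germs of $\wdht f$ along $\{a\}\times\Gamma$ are vertical.

As $S$ is closed in $X$, for a small ball $V\ni w$ the set $E_V$ contains all
points of $A$ near $a$. Thus $a\in E_V^\ast$. Apply \eqref{vert} to the germ of
$\wdht f$ at a point of $\{a\}\times(V\cap\Gamma)$. By the identity principle
the extension coincides with $\wdht f$ near $\{a\}\times V$. Hence
$w\in\Gamma$ and $\wdht f(a,w)=f_a(w)=f(a,w)$. \qed

\end{document}
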